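\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\frH}{\mathfrak{H}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\img}{\mathrm{img}\,}
\newcommand{\Wt}{\mathrm{Wt}\,}
\newcommand{\barint}{-\!\!\!\!\!\!\int}
\renewcommand{\phi}{\varphi}
\newcommand{\fin}{\nolinebreak\hspace{\stretch{1}}$\lhd$}
\newcommand{\qed}{\nolinebreak\hspace{\stretch{1}}$\Box$}

\begin{document}

\title{A short proof of the equidistribution of joinings under polynomial flows of nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Austin proved that a joining of probability-preserving actions of a connected nilpotent Lie group equidistributes under any off-diagonal polynomial flow, that the limit is a joining preserved by that flow, and that the limit is Zariski generically constant in any polynomial family of flows. We give a short, self-contained proof of all this, including the norm convergence of the associated multiple averages. The invariance turns out to be a formal consequence of the generic constancy, so only one assertion has to be proved by induction. The inductive step consists of one van der Corput estimate and one orthogonal decomposition.
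\end{abstract}

\tableofcontents

\parskip 7pt
\parindent 0pt

\section{Introduction}

Let $G$ be a connected nilpotent Lie group. As in~\cite{Aus}, we pass to the universal cover and so take $G$ to be simply connected. Let $(X_i,\mu_i)$, $0\le i\le k$, be standard Borel probability spaces carrying jointly measurable, measure-preserving actions of $G$. The group $G^{k+1}$ acts coordinatewise on $\prod_iX_i$, and hence on the couplings of the $\mu_i$. A coupling is a \textbf{joining} if it is fixed by the diagonal subgroup $G^{\Delta}\le G^{k+1}$. Couplings converge in the \textbf{coupling topology} when the integrals of all products $f_0\otimes\cdots\otimes f_k$ with $f_i\in L^\infty(\mu_i)$ converge. A barred integral denotes an average, and $\langle S\rangle$ is the closed subgroup generated by $S$.

Our purpose is to give a simple proof of the following theorem, together with the two refinements that accompany it in~\cite{Aus}.

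\begin{thm}[Austin]\label{thm:main}
Let $\lambda$ be a joining of the systems $(X_i,\mu_i)$, let $\phi_1,\ldots,\phi_k:\bbR\to G$ be polynomial maps sending $0$ to the identity $e$, and put $\vec\phi:=(e,\phi_1,\ldots,\phi_k)$. As $T\to\infty$, the couplings
\[\barint_0^T\vec\phi(t)_\ast\lambda\dd t\]
converge, and their limit is invariant under $\langle G^\Delta\cup\img\vec\phi\rangle$.
\end{thm}

Neither kind of invariance is evident. The couplings $\vec\phi(t)_\ast\lambda$ need not be joinings, and $\vec\phi$ need not be a homomorphism.

The first refinement strengthens the mode of convergence.

\begin{thm}[Austin]\label{thm:main2}
Under the same hypotheses, for all $f_i\in L^\infty(\mu_i)$ the functions
\[\barint_0^T\sfE_\lambda\Big(\prod_{i=1}^kf_i(\phi_i(t)x_i)\,\Big|\,x_0\Big)\dd t\]
converge in the norm of $L^2(\mu_0)$.
\end{thm}

\subsection*{Origins and earlier proofs}

Averages of this kind go back to Furstenberg's proof of Szemer\'edi's Theorem~\cite{Fur}. Their norm convergence was proved for powers of one transformation by Host and Kra~\cite{HK} and by Ziegler~\cite{Zie}, and for commuting transformations by Tao~\cite{Tao}. Austin~\cite{Aus-nonconv} and Host~\cite{Hos} reproved Tao's theorem by passing to an extension of the system in which $k$ transformations can be reduced to $k-1$. Austin then treated polynomial flows, first for $G=\bbR^d$ by a change of time variable~\cite{Aus-cts}, and then for nilpotent $G$ in~\cite{Aus}.

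Walsh~\cite{Wal} proved norm convergence for polynomial sequences in discrete nilpotent groups, and Austin~\cite{Aus-Walsh} recast that proof in terms of couplings. Zorin-Kranich~\cite{ZK} extended Walsh's method to locally compact amenable groups of times. His result contains Theorem~\ref{thm:main2}, but, as he notes, it does not give the invariance of the limit. For recent work on the structure of the discrete averages, see~\cite{Kuc,KKS}. To my knowledge, the argument in~\cite{Aus} is the only earlier proof of Theorem~\ref{thm:main} or of Theorem~\ref{thm:bigmain} below. We use none of the convergence theorems just listed, and no lemma from~\cite{Aus}.

\subsection*{Outline of the proof}

The second refinement lets the flow depend on a parameter, and it contains both theorems above. A property holds for \textbf{generic} $h\in\bbR^r$ if it holds outside a countable union of proper algebraic subvarieties.

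\begin{thm}[Austin]\label{thm:bigmain}
Let $\lambda$ be a joining as above, let $\phi_1,\ldots,\phi_k:\bbR\times\bbR^r\to G$ be polynomial maps with $\phi_i(0,\cdot)\equiv e$, and put $\vec\phi:=(e,\phi_1,\ldots,\phi_k)$.
\begin{enumerate}
\item For every $h$, the averages of Theorem~\ref{thm:main2} formed from the maps $\phi_i(\cdot,h)$ converge in $L^2(\mu_0)$.
\item For every $h$, the couplings $\frac1T\int_0^T\vec\phi(t,h)_\ast\lambda\dd t$ converge to a joining $\lambda^h$ invariant under $\langle G^\Delta\cup\img\vec\phi(\cdot,h)\rangle$.
\item There is a joining $\lambda'$, invariant under $\langle G^\Delta\cup\img\vec\phi\rangle$, such that $\lambda^h=\lambda'$ for generic $h$.
\end{enumerate}
\end{thm}

In~\cite{Aus} these three assertions are carried through an induction together. We instead prove one assertion, which concerns a single system and says nothing about invariance.

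\begin{thm}\label{thm:good}
Let $\phi_1,\ldots,\phi_k$ be as in Theorem~\ref{thm:bigmain}. For every $G$-system $(X,\mu)$ and all $f_1,\ldots,f_k\in L^\infty(\mu)$ there is $L\in L^2(\mu)$ such that, for generic $h$,
\[A^h_T(f_1,\ldots,f_k):=\barint_0^T\prod_{i=1}^kf_i\circ\phi_i(t,h)\dd t\longrightarrow L\quad\hbox{in }L^2(\mu).\]
\end{thm}

Three observations make the proof short.

First, \emph{generic constancy implies invariance}. The time-translates and conjugates of a flow form a polynomial family with the same leading terms as the flow itself. Their limits are translates of one another, so if these limits generically agree then they are invariant.

Second, \emph{no characteristic factor has to be constructed}. The induction supplies a self-joining $\nu$ of $X$ that is invariant under $(\phi_1,\ldots,\phi_k)$. Consider the functions
\[\sfE_\nu\big(b\cdot(1\otimes f_2\otimes\cdots\otimes f_k)\,\big|\,x_1\big)\]
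with $b$ invariant. If $f_1$ is orthogonal to them all, then the averages tend to zero. If $f_1$ is one of them, then the averages are the images under a fixed operator of averages of $k-1$ functions on $(X^k,\nu)$.

Third, the one fact that we need about representations of nilpotent groups follows directly from separability and bounded generation.

Together these remove the Mautner phenomenon and its corollaries, the theory of idempotent classes, the separate induction for $k=1$, and the change of acting group, which occupy most of Sections 5--9 of~\cite{Aus}.

Several ingredients are borrowed. From~\cite{Aus} we keep the use of Zariski generic parameters, the version given there of the PET induction of Bergelson~\cite{Ber} and Leibman~\cite{Lei}, and the idea of evaluating the van der Corput correlations in the generic limit joining of the derived tuple. The use of a subspace of conditional expectations in place of a factor is modelled on the reducible functions of~\cite{Wal} and the basic functions of~\cite{Aus-Walsh}, and the passage from $k$ to $k-1$ descends from~\cite{Tao,Aus-nonconv,Hos}. Using bounded generation to produce an invariant vector is a device familiar from Shalom's work on property (T)~\cite{Sha}.

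\subsection*{Plan of the paper}

Sections~\ref{sec:back}--\ref{sec:poly} fix notation and set up the induction, and Section~\ref{sec:fix} proves the fact about representations. Section~\ref{sec:inv} derives invariance from generic constancy. The induction is carried out in Sections~\ref{sec:vanish} and~\ref{sec:proof}, and Section~\ref{sec:further} comments on other groups of times.

\section{Background on actions and couplings}\label{sec:back}

A \textbf{$G$-system} is a standard Borel probability space $(X,\mu)$ with a jointly measurable, measure-preserving left action $(g,x)\mapsto gx$. All functions are real-valued. The space $L^2(\mu)$ is separable, and the Koopman representation on it is strongly continuous~\cite{Var}. We identify $g\in G$ with $(g,\ldots,g)\in G^k$, so a joining is itself a $G$-system.

The couplings of $\mu_1,\ldots,\mu_k$ form a compact Hausdorff space~\cite[Chapter 6]{Gla}. Since their marginals are fixed, the Cauchy--Schwarz inequality gives
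\begin{equation}\label{eq:CS}
\Big|\int f_1\otimes\cdots\otimes f_k\dd\lambda\Big|\le\|f_i\|_2\|f_j\|_2\prod_{l\ne i,j}\|f_l\|_\infty\qquad(i\ne j)
\end{equation}
uniformly in the coupling $\lambda$. Hence convergence of couplings can be checked with each $f_i$ drawn from a countable $\|\cdot\|_2$-dense subset of the unit ball of $L^\infty(\mu_i)$. Once it holds, the integrals converge even if two of the factors are only in $L^2$.

Each $\mathbf g\in G^k$ acts on the couplings by a homeomorphism. By~(\ref{eq:CS}) and strong continuity, the orbit maps $\mathbf g\mapsto\mathbf g_\ast\lambda$ are continuous, so stabilizers are closed. If $\mathbf g=(g_1,\ldots,g_k)$ preserves $\lambda$, then
\begin{equation}\label{eq:equiv}
\sfE_\lambda(\Phi\,|\,x_1)\circ g_1=\sfE_\lambda(\Phi\circ\mathbf g\,|\,x_1)\qquad\hbox{for }\Phi\in L^2(\lambda),
\end{equation}
and likewise with any block of coordinates in place of $x_1$.

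\section{Zariski genericity}

A subset of $\bbR^r$ is \textbf{meagre} if it is covered by the zero sets of countably many nonzero polynomials. Thus `generic' means `outside a meagre set'. Countable unions of meagre sets are meagre. Meagre sets are Lebesgue null, and so have dense complements. If $r=0$ then only the empty set is meagre, so a statement about generic parameters includes the corresponding statement without parameters.

\begin{lem}\label{lem:slice}
If a property holds for generic $(y,h)\in\bbR^m\times\bbR^r$, then for generic $h$ it holds for generic $y$.
\end{lem}

\textbf{Proof}\quad Expand each of the countably many polynomials in powers of $y$, choose one nonzero coefficient, and discard those $h$ at which it vanishes. \qed

\section{Polynomial maps into nilpotent Lie groups}\label{sec:poly}

We use the following standard facts about a connected, simply connected nilpotent Lie group $G$~\cite[Chapter 1]{CG}. The map $\exp:\frg\to G$ is a diffeomorphism, with inverse $\log$. In these coordinates the group operations are polynomial, by the Baker--Campbell--Hausdorff formula. The closed connected subgroups are exactly the exponentials of subalgebras. Finally, if $G=G_1\ge G_2\ge\cdots$ is the lower central series, then $G_c/G_{c+1}\cong\frg_c/\frg_{c+1}$ is a vector group on which conjugation acts trivially.

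\subsection{Polynomial maps}

A map $\phi:\bbR^n\to G$ is \textbf{polynomial} if $\log\phi$ is a polynomial. Products and inverses of such maps are polynomial. When an element of $G$ serves as a parameter, we identify $G$ with $\bbR^{\dim G}$ through $\log$.

\textbf{Remark}\quad The definition in~\cite{Aus} asks instead that the (measurable) map $\phi$ become trivial after any $d$ differencings $\nabla_y\phi(x):=\phi(x-y)\phi(x)^{-1}$, for some $d$. Such a map is polynomial in our sense. Indeed, realize $G$ by upper unitriangular matrices, on which $\log$ is polynomial. We check by induction on $d$ that the entries of $\phi$ are polynomials of degree bounded in terms of $d$ and the matrix size. The identity
\[\phi(x-y)-\phi(x)=(\nabla_y\phi(x)-I)\phi(x)\]
expresses the differences of an entry of $\phi$ through entries of $\nabla_y\phi$ and entries of $\phi$ nearer the diagonal. By a second induction, on the distance from the diagonal, these differences are polynomials in $x$ of bounded degree. Now apply Fr\'echet's classical theorem: a measurable real function whose $D$-fold differences all vanish is a polynomial of degree less than $D$. \fin

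\subsection{Tuples and the PET ordering}

A \textbf{tuple} will mean a polynomial map
\[p=(\phi_1,\ldots,\phi_k):\bbR\times\bbR^r\to G^k\quad\hbox{with }p(0,\cdot)\equiv e,\]
where $k,r\ge0$ are arbitrary. It is \textbf{good} if it satisfies the conclusion of Theorem~\ref{thm:good}. An entry is \textbf{trivial} if it is identically $e$.

\begin{dfn}[Leading term; weight]
For a nontrivial entry $\phi$, let $c$ be maximal with $\img\phi\subseteq G_c$, and write the image of $\phi$ in $G_c/G_{c+1}$ as
\[\bar\phi(t,h)=t^d\alpha(h)+(\hbox{lower powers of }t),\qquad\alpha\not\equiv0.\]
Here $d\ge1$. The \textbf{leading term} of $\phi$ is $(c,d,\alpha)$, and its \textbf{weight} is $(c,d)$. We set $(c,d)\prec(c',d')$ if $c>c'$, or if $c=c'$ and $d<d'$.

For a tuple $p$, the function $\Wt p$ assigns to each weight the number of distinct leading terms of that weight among the nontrivial entries. We write $\Wt p\prec\Wt q$ if $\Wt p$ is the smaller at the greatest weight where the two functions differ.
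\end{dfn}

The weights are well-ordered because $c$ is bounded. Hence so are the finitely supported functions $\Wt p$, which are ordered like Cantor normal forms. Deleting an entry does not increase $\Wt p$.

From $p$ we form three new tuples, in which $s\in\bbR$ and $g\in G$ are additional parameters:
\begin{align*}
p^\sharp(t,s,g,h)&:=g^{-1}p(s,h)^{-1}p(s+t,h)\,g&&\in G^k,\\
\hat p(t,s,h)&:=\big(p(t,h),\ p(s,h)^{-1}p(s+t,h)\big)&&\in G^{2k},\\
p'(t,s,h)&:=\hat p(t,s,h)\,\phi_1(t,h)^{-1}&&\in G^{2k}.
\end{align*}
The last is the \textbf{derived tuple}.

\begin{lem}\label{lem:PET}
One always has $\Wt p^\sharp=\Wt p$. If $p$ has no trivial entries and $\phi_1$ has the least weight among them, then $\Wt p'\prec\Wt p$.
\end{lem}

\textbf{Proof}\quad Let $\phi$ have leading term $(c,d,\alpha)$. Then $g^{-1}\phi(s,h)^{-1}\phi(s+t,h)g$ lies in $G_c$, and its image in $G_c/G_{c+1}$ is
\[\bar\phi(s+t,h)-\bar\phi(s,h)=t^d\alpha(h)+(\hbox{lower powers of }t).\]
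So $p$, $p^\sharp$ and $\hat p$ have the same set of leading terms.

Now let $(c,d,\alpha_1)$ be the leading term of $\phi_1$, and multiply the entries of $\hat p$ by $\phi_1^{-1}$. Leading terms of weight greater than $(c,d)$ do not change. A leading term $(c,d,\alpha)$ with $\alpha\ne\alpha_1$ becomes $(c,d,\alpha-\alpha_1)$. An entry with leading term $(c,d,\alpha_1)$ becomes trivial or drops in weight. So the count at $(c,d)$ falls by one, and the counts at greater weights are unchanged. \qed

\section{Fixed vectors for nilpotent Lie groups}\label{sec:fix}

In this section $N$ is a connected, simply connected nilpotent Lie group with Lie algebra $\frn$.

\begin{lem}[Bounded generation]\label{lem:bdd}
There is $C\ge1$, depending only on $N$, with the following property. If $\mathcal Y\subseteq\frn$ generates the subalgebra $\frk$, then each element of $\exp\frk$ is a product of at most $C$ elements $\exp(\tau Y)$ with $\tau\in\bbR$ and $Y\in\mathcal Y$.
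\end{lem}

\textbf{Proof}\quad Let $(\frk_j)$ be the lower central series of $\frk$. The quotient $\frk_j/\frk_{j+1}$ has a basis of brackets $Z=[Y_1,[Y_2,\ldots,Y_j]]$ with $Y_i\in\mathcal Y$. Modulo $\exp\frk_{j+1}$, the element $\exp(\tau Z)$ equals the corresponding group commutator of $\exp(\tau Y_1),\exp Y_2,\ldots,\exp Y_j$, which is a word of length at most $4^j$. So any element of $\exp\frk_j$ can be moved into $\exp\frk_{j+1}$ by multiplying it by $\dim(\frk_j/\frk_{j+1})$ such words. Doing this for $j=1,2,\ldots$ uses at most $n4^n$ letters, where $n=\dim N$. \qed

The next result is a relative of the theorem of Pugh and Shub~\cite{PS}. It is proved in~\cite[Section 5]{Aus} by way of the Mautner phenomenon. Here is a direct argument.

\begin{prop}\label{prop:fix}
Let $\pi$ be a strongly continuous orthogonal representation of $N$ on a separable Hilbert space $\frH$, and let $p:\bbR\times\bbR^r\to N$ be polynomial with $p(0,\cdot)\equiv e$. Let $\frH_h$ be the space of vectors fixed by $\img p(\cdot,h)$, and $\frH_\ast$ the space of vectors fixed by $\img p$. Then $\frH_h=\frH_\ast$ for generic $h$.
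\end{prop}

\textbf{Proof}\quad Otherwise, for a non-meagre set of $h$ we can choose a unit vector $v_h\in\frH_h$ orthogonal to $\frH_\ast$. Cover $\frH$ by countably many sets of diameter at most $\varepsilon:=1/(4C)$. One of them contains $v_h$ for all $h$ in some non-meagre set $E$. Let $v$ be one of these vectors $v_h$, and let $\frk$ be the subalgebra generated by
\[\mathcal Y:=\{\log p(t,h):\ t\in\bbR,\ h\in E\}.\]
No nonzero polynomial vanishes on all of $E$, so a linear functional that kills $\mathcal Y$ kills $\log p(t,h)$ for all $t$ and $h$. Therefore $\img p\subseteq K:=\exp\frk$.

Let $h\in E$. The identity component of the stabilizer of $v_h$ contains the curve $p(\cdot,h)$, and it is the exponential of a subalgebra. Hence every element $\exp(\tau\log p(t,h))$ fixes $v_h$, and so moves $v$ by at most $2\varepsilon$. By Lemma~\ref{lem:bdd}, every element of $K$ moves $v$ by at most $2C\varepsilon=1/2$.

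The unique vector of least norm in the closed convex hull of $\pi(K)v$ is fixed by $K$. It therefore lies in $\frH_\ast$, and it is within distance $1/2$ of $v$. This is impossible, since $v$ is a unit vector orthogonal to $\frH_\ast$. \qed

\section{From generic constancy to invariance}\label{sec:inv}

\begin{prop}\label{prop:inv}
Let $p$ be a tuple of length $k$ such that $p^\sharp$ is good, and let $\lambda$ be a joining of $G$-systems $X_1,\ldots,X_k$. Then there is a joining $\lambda'$, invariant under $\img p$, such that
\[\barint_0^Tp(t,h)_\ast\lambda\dd t\longrightarrow\lambda'\qquad\hbox{for generic }h.\]
\end{prop}

\textbf{Proof}\quad Apply the goodness of $p^\sharp$ to the functions $x\mapsto f_i(x_i)$ on the $G$-system $(\prod_iX_i,\lambda)$, and integrate. Only countably many choices of the $f_i$ need to be considered, so by compactness there is a single coupling $\lambda'$ such that
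\[\barint_0^Tp^\sharp(t,s,g,h)_\ast\lambda\dd t\longrightarrow\lambda'\qquad\hbox{for generic }(s,g,h).\]
Push both sides forward by $p(s,h)g$. Since $g_\ast\lambda=\lambda$, the left side becomes the average of $p(t,h)_\ast\lambda$ over $[s,s+T]$. This differs from the average over $[0,T]$ by $O(|s|/T)$ in total variation. Hence
\begin{equation}\label{eq:shift}
\barint_0^Tp(t,h)_\ast\lambda\dd t\longrightarrow\big(p(s,h)g\big)_\ast\lambda'\qquad\hbox{for generic }(s,g,h).
\end{equation}

By Lemma~\ref{lem:slice}, for generic $h$ this holds for a dense set of $(s,g)$. The left side of~(\ref{eq:shift}) does not involve $(s,g)$, while the right side is continuous in $(s,g)$ and equals $\lambda'$ at $(0,e)$. So for generic $h$ the limit is $\lambda'$, and
\[\big(p(s,h)g\big)_\ast\lambda'=\lambda'\qquad\hbox{for all }s\in\bbR,\ g\in G.\]
By continuity this identity extends to every $h$. Taking $s=0$ shows that $\lambda'$ is a joining, and taking $g=e$ gives the invariance under $\img p$. \qed

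\section{A criterion for the averages to vanish}\label{sec:vanish}

From now on we allow $f_1\in L^2(\mu)$, noting that
\begin{equation}\label{eq:bound}
\|A^h_T(f_1,\ldots,f_k)\|_2\le\|f_1\|_2\prod_{i=2}^k\|f_i\|_\infty.
\end{equation}

\begin{prop}\label{prop:vanish}
Let $p=(\phi_1,\ldots,\phi_k)$, $k\ge1$, be a tuple with no trivial entries in which $\phi_1$ has the least weight. Assume that every tuple $q$ with $\Wt q\prec\Wt p$ is good. Then each $G$-system $(X,\mu)$ has a $k$-fold self-joining $\nu$, invariant under $\img p$, with the following property.

If $f_1\in L^2(\mu)$ and $f_2,\ldots,f_k\in L^\infty(\mu)$, and if $F:=f_1\otimes\cdots\otimes f_k$ is orthogonal in $L^2(\nu)$ to all bounded $(\img p)$-invariant functions, then
\[\|A^h_T(f_1,\ldots,f_k)\|_2\longrightarrow0\qquad\hbox{for generic }h.\]
\end{prop}

\textbf{Proof}\quad\textbf{Step 1}\quad We first construct $\nu$. Let $\mu_\Delta$ be the copy of $\mu$ on the diagonal of $X^{2k}$, and write points of $X^{2k}$ as $(x,y)\in X^k\times X^k$. Lemma~\ref{lem:PET} gives $\Wt(p')^\sharp=\Wt p'\prec\Wt p$, so Proposition~\ref{prop:inv} applies to $p'$ and $\mu_\Delta$. The tuples $p'$ and $\hat p$ differ by a diagonal factor on the right, so they have the same effect on any joining. We thus obtain a joining $\theta$ on $X^{2k}$, invariant under $\img\hat p$, such that
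\begin{equation}\label{eq:theta}
\barint_0^T\hat p(t,s,h)_\ast\mu_\Delta\dd t\longrightarrow\theta\qquad\hbox{for generic }(s,h).
\end{equation}
Let $\nu$ be the marginal of $\theta$ in $x$. It is a joining invariant under $\img p$.

\textbf{Step 2}\quad For generic $h$ the following both hold:
\begin{itemize}
\item[(a)] the convergence~(\ref{eq:theta}) holds for almost every $s$;
\item[(b)] every function in $L^2(\nu)$ invariant under $\img p(\cdot,h)$ is invariant under $\img p$.
\end{itemize}
Indeed, (a) follows from Lemma~\ref{lem:slice}. For (b), apply Proposition~\ref{prop:fix} to the Koopman representation on $L^2(\nu)$, with $N$ the identity component of the stabilizer of $\nu$ in $G^k$. Fix such an $h$ and drop it from the notation.

Put
\[a(t):=\prod_{i=1}^kf_i\circ\phi_i(t)\in L^2(\mu),\qquad w_s:=\sfE_\theta\big(F(p(s)y)\,\big|\,x\big)\in L^2(\nu).\]
Both are bounded, continuous Hilbert-space-valued functions. By the definition of $\hat p$,
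\[\langle a(t),a(t+s)\rangle=\int F(x)F(p(s)y)\dd\big(\hat p(t,s)_\ast\mu_\Delta\big)(x,y).\]
The integrand is a tensor product with two factors in $L^2$ and the rest bounded. So (a) gives
\begin{equation}\label{eq:corr}
\lim_{T\to\infty}\barint_0^T\langle a(t),a(t+s)\rangle\dd t=\int F(x)F(p(s)y)\dd\theta=\langle F,w_s\rangle
\end{equation}
for almost every $s$.

\textbf{Step 3}\quad Since $\theta$ is invariant under $\hat p(t,s)=(p(t),p(s)^{-1}p(s+t))$, equation~(\ref{eq:equiv}) yields
\[w_s\circ p(t)=w_{s+t}\qquad\hbox{for all }s,t.\]
The averages $W_S:=\frac1S\int_0^Sw_s\dd s$ therefore satisfy $\|W_S\circ p(t)-W_S\|_2=O(|t|/S)$. Any weak limit point of $W_S$ as $S\to\infty$ is thus fixed by every $p(t)$, and by (b) it is invariant under all of $\img p$. Its truncations are bounded invariant functions, so it is orthogonal to $F$. As $W_S$ is bounded in $L^2(\nu)$, it follows that
\[\barint_0^S\langle F,w_s\rangle\dd s=\langle F,W_S\rangle\longrightarrow0.\]
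In view of~(\ref{eq:corr}), the van der Corput estimate (Lemma~\ref{lem:vdC}) completes the proof. \qed

\section{Proof of the main theorem}\label{sec:proof}

\textbf{Proof of Theorem~\ref{thm:good}}\quad We show that every tuple $p=(\phi_1,\ldots,\phi_k)$ is good, by induction on $\Wt p$ and, for fixed $\Wt p$, on $k$. In particular, we may assume that deleting any entry leaves a good tuple. The empty tuple is good, its averages being $1$. If some $\phi_i$ is trivial, then $f_i$ factors out of the average and we are done. Otherwise re-order the entries so that $\phi_1$ has the least weight.

Fix $(X,\mu)$ and $f_2,\ldots,f_k\in L^\infty(\mu)$, and take $\nu$ from Proposition~\ref{prop:vanish}. Let $V$ be the set of $f_1\in L^2(\mu)$ for which $A^h_T(f_1,\ldots,f_k)$ converges, for generic $h$, to a limit independent of $h$. By~(\ref{eq:bound}), and since countable unions of meagre sets are meagre, $V$ is a closed subspace. We must show that $V=L^2(\mu)$.

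For each $(\img p)$-invariant $b\in L^\infty(\nu)$, define
\[Db:=\sfE_\nu\Big(b(x)\prod_{i=2}^kf_i(x_i)\,\Big|\,x_1\Big)\in L^\infty(\mu).\]
The map $D$ is linear, and
\[\langle f_1,Db\rangle_{L^2(\mu)}=\langle f_1\otimes\cdots\otimes f_k,b\rangle_{L^2(\nu)}.\]
So Proposition~\ref{prop:vanish} gives $(\img D)^\perp\subseteq V$, and it remains to prove that $\img D\subseteq V$.

Both $\nu$ and $b$ are invariant under every $p(t,h)$, so by~(\ref{eq:equiv})
\[(Db)\circ\phi_1(t,h)=\sfE_\nu\Big(b(x)\prod_{i=2}^kf_i(\phi_i(t,h)x_i)\,\Big|\,x_1\Big).\]
Multiply by $\prod_{i\ge2}f_i(\phi_i(t,h)x_1)$, bring this factor inside the conditional expectation, and average over $t$. With $\tilde f_i(x):=f_i(x_1)f_i(x_i)$, the result is
\[A^h_T(Db,f_2,\ldots,f_k)=\sfE_\nu\Big(b\cdot\barint_0^T\prod_{i=2}^k\tilde f_i\circ\phi_i(t,h)\dd t\ \Big|\ x_1\Big),\]
where each $\phi_i(t,h)$ now acts diagonally on $X^k$. The inner average is formed from the good tuple $(\phi_2,\ldots,\phi_k)$ on the $G$-system $(X^k,\nu)$. For generic $h$ it therefore converges in $L^2(\nu)$ to a limit independent of $h$. The operator $\Phi\mapsto\sfE_\nu(b\,\Phi\,|\,x_1)$ is bounded and does not depend on $h$, so $Db\in V$. \qed

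\textbf{Proof of Theorem~\ref{thm:bigmain}}\quad For (1), fix $h$. Apply Theorem~\ref{thm:good} with $r=0$ to the functions $x\mapsto f_i(x_i)$ on the $G$-system $(\prod_iX_i,\lambda)$, and take conditional expectations onto $x_0$.

Since every tuple is good, Proposition~\ref{prop:inv} applies to every tuple. Recall also that the stabilizer of a coupling is a closed subgroup. Applying the proposition with $r=0$ to $\vec\phi(\cdot,h)$ now gives (2), and applying it to $\vec\phi$ gives (3). \qed

Theorems~\ref{thm:main} and~\ref{thm:main2} are the case $r=0$.

\section{Further remarks and questions}\label{sec:further}

\subsection{Other connected groups of times}

Section 10.1 of~\cite{Aus} asks about averages along a F\o lner sequence in another connected nilpotent group. Their convergence is known from~\cite{ZK}. The proof above also gives invariance and generic constancy in that setting. Let $\Gamma$ be a connected, simply connected nilpotent Lie group with a left F\o lner sequence $(\Phi_n)$, and let $p:\Gamma\times\bbR^r\to G^k$ be polynomial in exponential coordinates, with $p(e,\cdot)\equiv e$. Replace $[0,T]$ by $\Phi_n$ and $s+t$ by $st$. Only two further changes are needed.

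In the definition of leading terms, use a basis adapted to the lower central series of $\Gamma$, give degree $j$ to the coordinates of $t$ in the $j^{\mathrm{th}}$ layer, and replace $t^d\alpha(h)$ by the part of top degree in $t$. By the Baker--Campbell--Hausdorff formula, the substitution $t\mapsto st$ alters each coordinate only by terms of lower degree in $t$. So Lemma~\ref{lem:PET} holds with the same proof.

In Step 3 of Proposition~\ref{prop:vanish}, let $W_m$ be the average of $w_{s_1s_2^{-1}}$ over $s_1,s_2\in\Phi_m$. The inequality in the proof of Lemma~\ref{lem:vdC} bounds the upper limit of the squared norms of the averages of $a$ by $\langle F,W_m\rangle$. Since $w_s\circ p(t)=w_{st}$, the F\o lner property in the variable $s_2$ again makes the weak limit points of $W_m$ invariant.

\subsection{Discrete time}

Proposition~\ref{prop:inv} passes from generic $(s,g)$ to all $(s,g)$ by continuity, and this step has no counterpart over $\mathbb Z$. Indeed, as noted in~\cite[Section 10.2]{Aus}, invariance already fails for the squares acting on $\mathbb Z/4\mathbb Z$. The question raised there, whether such arithmetic obstructions are the only ones, is not addressed by our argument. Nor is pointwise convergence.

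\appendix

\section{The van der Corput estimate}

We used the classical estimate in the following form.

\begin{lem}\label{lem:vdC}
Let $a$ be a bounded continuous map from $[0,\infty)$ to a real Hilbert space. Suppose that
\[\gamma(s):=\lim_{T\to\infty}\barint_0^T\langle a(t),a(t+s)\rangle\dd t\]
exists for almost every $s>0$, and that $\int_0^S\gamma(s)\dd s=o(S)$. Then $\frac1T\int_0^Ta(t)\dd t\to0$ in norm.
\end{lem}

\textbf{Proof}\quad Replacing $a(t)$ by its mean over $[t,t+S]$ changes the average over $[0,T]$ by $O(S/T)$. So the Cauchy--Schwarz inequality and dominated convergence give
\begin{align*}
\limsup_{T\to\infty}\Big\|\barint_0^Ta(t)\dd t\Big\|^2&\le\lim_{T\to\infty}\barint_0^T\Big\|\barint_0^Sa(t+s)\dd s\Big\|^2\dd t\\
&=\frac1{S^2}\int_0^S\!\!\int_0^S\gamma(|s_1-s_2|)\dd s_1\dd s_2=\frac2{S^2}\int_0^S\!\!\int_0^u\gamma(s)\dd s\dd u.
\end{align*}
The last expression tends to $0$ as $S\to\infty$. \qed

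\end{document}
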